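\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hmargin=2.5cm,vmargin=30mm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\HHH{\mathcal{H}}
\def\DDD{\mathcal{D}}
\def\NNN{\mathcal{N}}
\def\MMM{\mathcal{M}}
\def\SL{\operatorname{SL}}
\def\Hdim{\operatorname{Hdim}}
\def\Xsurf{\mathrm{X}}
\def\Lsurf{\mathrm{L}}
\def\eps{\varepsilon}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Divergent directions in every periodic wind-tree model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The periodic wind-tree model is the planar billiard with a rectangular obstacle of size $a\times b$ at every integer point. For countably many $(a,b)$, V.~Delecroix found a set of directions of Hausdorff dimension at least $1/2$ in which all trajectories go to infinity. We prove that for every $(a,b)$, and inside every arc, the dimension of the set of such directions lies between $1/2+c$ and $1-c$, where $c>0$ is an absolute constant. The directions in which trajectories escape uniformly at rate $t^{1-o(1)}$ have dimension exactly $1/2$.
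\end{abstract}

\section{Introduction}

The wind-tree model of P.~and T.~Ehrenfest~\cite{EE} describes a point that bounces elastically on rectangular obstacles. We consider the periodic version of J.~Hardy and J.~Weber~\cite{HW}. For $(a,b)\in(0,1)^2$, the table $T(a,b)$ is the plane with an open $a\times b$ rectangle removed around each point of $\ZZ^2$, the sides being parallel to the axes. A trajectory that starts in direction $\theta\in S^1$ only takes the four directions obtained from $\theta$ by reflections in the axes. We write $\phi^\theta_t$ for the corresponding flow and $d$ for the Euclidean distance.

The direction $\theta$ is \emph{recurrent} if $\liminf_{t\to\infty} d(p,\phi^\theta_t(p))=0$ for almost every $p$. It is \emph{divergent} if $d(p,\phi_t^\theta(p))\to\infty$ for \emph{every} $p$ whose forward orbit avoids the corners. Let $\DDD(a,b)$ be the set of divergent directions and $\NNN(a,b)\supset\DDD(a,b)$ the set of non-recurrent ones. A.~Avila and P.~Hubert~\cite{AH}, extending~\cite{HLT}, proved that $\NNN(a,b)$ always has measure zero. V.~Delecroix~\cite{De} proved that $\DDD(a,b)$ is dense and has Hausdorff dimension at least $1/2$ (greater than $1/2$ in the published version) when the genus two surface attached to the table is a Veech surface. This holds for countably many parameters, all rational or quadratic. We remove the hypothesis on the parameters and bound the dimension uniformly from both sides.

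\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for every $(a,b)\in(0,1)^2$ and every non-empty open arc $J\subset S^1$,
\[
\frac12+c\ \le\ \Hdim\big(\DDD(a,b)\cap J\big)\ \le\ \Hdim\NNN(a,b)\ \le\ 1-c .
\]
\end{theorem}

Our construction also controls the speed of escape. For $0<\kappa<1$, let $\DDD_\kappa(a,b)$ be the set of directions $\theta$ for which there is $t_0$ such that $d(p,\phi^\theta_t(p))\ge t^\kappa$ whenever $t\ge t_0$ and $\phi^\theta_t(p)$ is defined. Put $\DDD_*(a,b)=\bigcap_{\kappa<1}\DDD_\kappa(a,b)$.

\begin{theorem}\label{thm:speed}
For every $\kappa\in(0,1)$ there is $c_\kappa>0$ such that, for every $(a,b)\in(0,1)^2$ and every non-empty open arc $J$,
\[
\Hdim\big(\DDD_\kappa(a,b)\cap J\big)\ge\frac12+c_\kappa
\qquad\text{and}\qquad
\Hdim\big(\DDD_*(a,b)\cap J\big)=\frac12 .
\]
\end{theorem}

The constants come from compactness arguments and we do not compute them. The exact value of $\Hdim\DDD(a,b)$ remains open.

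We explain the strategy. The table unfolds to an infinite cover of a genus two surface. Some cylinders of this surface make the particle drift horizontally, and others make it drift vertically. We build a sequence of cylinders, alternately of each kind, each one disjoint from the preceding one and much longer. In the limit direction a trajectory looks, at every scale, like a succession of horizontal and vertical runs. This picture is the one of~\cite{De}, where the cylinders are produced by two parabolic elements of the Veech group. For general parameters there are no such elements, and we use instead the butterfly moves of C.~McMullen~\cite{Mc05}. The new difficulty is that a vertical run now wanders sideways and may cancel the horizontal run before it. We show that this wandering is a sum $\sum_j(-1)^{\lfloor jm/n\rfloor}$, where the integers $m,n$ describe the move. A lower bound on these sums implies divergence (Theorem~\ref{thm:criterion}), and it holds for enough moves on every surface (Lemma~\ref{lem:count}).

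Trees of slits or cylinders were used to build exceptional directions on compact surfaces in~\cite{CM,AM}. That a series diverging at exponent $1/2$ forces dimension greater than $1/2$ is an idea of A.~Beardon~\cite{Be}. Our upper bound in Theorem~\ref{thm:main} uses the recurrence mechanism of~\cite{AH} and a covering argument of the kind found in~\cite{AAEKMU}. For one fixed table, a bound smaller than $1$ can be obtained by combining these two papers; the point here is uniformity.

Let us recall some other results on the model. In almost every direction the diffusion rate is $2/3$~\cite{DHL} and the flow is not ergodic~\cite{FU}. For Veech parameters, every number in $[0,1]$ is the diffusion rate of some direction~\cite{CHLP}. That rate is an upper limit, so it says nothing about divergence. Finally, the overview in~\cite[Theorem~1.2.15]{DHV} states that every table has uncountably many dissipative directions. It gives no estimate of dimension, and we know of no earlier proof outside the Veech parameters.

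Section~\ref{sec:cocycle} describes the wind-tree cocycle on cylinders and slit tori. Section~\ref{sec:divergent} contains the divergence criterion and the lower bounds. The upper bounds are proved in Section~\ref{sec:upper}, and Section~\ref{sec:example} illustrates the construction on $T(1/2,1/2)$.

\section{Cylinders and the wind-tree cocycle}\label{sec:cocycle}

\subsection{From $T(a,b)$ to $\Lsurf(a,b)$}

We recall the unfolding, following~\cite{De,DHL}. Take four copies of $T(a,b)$, indexed by two signs and carrying the coordinates $(\pm x,\pm y)$. Glue along the vertical walls the copies that differ by the first sign, and along the horizontal walls those that differ by the second. The result is a translation surface $\Xsurf_\infty$ with a $1$-Lipschitz folding map $F=(F_1,F_2):\Xsurf_\infty\to\RR^2$, which sends straight lines to billiard trajectories.

The maps $(x,y)\mapsto(\pm x+i,\pm y+j)$, with $i,j\in\ZZ$, form a group $D_\infty\times D_\infty$ that preserves the table. If its elements also multiply the indices of the copies by their signs, this group acts freely on $\Xsurf_\infty$ by translation automorphisms, and $F$ is equivariant. The quotient $\Lsurf=\Lsurf(a,b)$ is $T(a,b)/\ZZ^2$ with opposite walls identified. It lies in the stratum $\HHH(2)$ of genus two surfaces with one cone point.

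We dilate everything so that $\Lsurf$ has area $1$, and we regard $F$ as a function on the universal cover of $\Lsurf$. A deck transformation $g$ satisfies
\[
F_i\circ g=\chi_i(g)F_i+\tau_i(g),\qquad \chi_i(g)=\pm1,\qquad \tau_i(g)=0\ \text{ or }\ |\tau_i(g)|\ge1 .
\]
The character $\chi_1$ (resp.\ $\chi_2$) gives the parity of the number of crossings of the vertical (resp.\ horizontal) wall. The \emph{displacement} of a segment of $\Lsurf$ is the distance between the images under $F$ of the endpoints of a lift. Segments always avoid the cone point, unless they are called saddle connections.

The hyperelliptic involution of a surface in $\HHH(2)$ fixes the cone point and five regular points, which we call the \emph{Weierstrass points}. It preserves every cylinder (cylinders are open and maximal) and has exactly two fixed points in it, both on the central closed geodesic. On $\Lsurf$ it is induced by $p\mapsto -p$. So the midpoints $W_1$ of the vertical wall and $W_2$ of the horizontal wall are Weierstrass points.

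\begin{definition}
A \emph{marked surface} is a surface of area $1$ in $\HHH(2)$ with an ordered pair $(W_1,W_2)$ of distinct Weierstrass points. A cylinder has \emph{type $i$} if it contains $W_{3-i}$ but not $W_i$. It is \emph{closing} if it contains both.
\end{definition}

\subsection{Slit tori}

A cylinder is \emph{simple} if each of its boundary components is a single saddle connection. Every surface in $\HHH(2)$ has a simple cylinder $C$. If $u$ is the \emph{period} of $C$, that is the holonomy vector of its closed geodesics, then the complement $S$ of $\overline C$ is a torus $\RR^2/\Lambda$ minus an embedded slit $[0,u]$ (see~\cite[\S7]{Mc07}). We call $\RR^2\setminus(\Lambda+[0,u])$ the \emph{slit plane} of $S$.

Let $w\in\Lambda$ be primitive, with $|u\wedge w|<\operatorname{area}S$. The closed geodesics of period $w$ that miss the slit fill a cylinder $C_w$ of area $\operatorname{area}S-|u\wedge w|$. If $u\wedge w\neq0$, then $C_w$ is simple and the rest of $S$ is a parallelogram with sides $u$ and $w$. The involution acts on $S$ by $p\mapsto u-p$. Hence the Weierstrass points in $S$ are the three points $(u+\lambda)/2$, where $\lambda$ runs over the non-zero classes of $\Lambda/2\Lambda$, and $C_w$ contains the two with $\lambda\not\equiv w$.

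\begin{lemma}\label{lem:neighbours}
Let $C$ be a simple cylinder whose direction lies in an open arc $J$. Any two of the three Weierstrass points of $S$ lie in a cylinder $C_w$ with direction in $J$. One can take $u\wedge w\neq0$, except when $u$ is parallel to a primitive vector $e_0\in\Lambda$ and the two points are those of $C_{e_0}$.
\end{lemma}

\begin{proof}
If $u$ is parallel to no vector of $\Lambda$, take two consecutive convergents $w,w'$ of its direction, of high order. The vectors $w$, $w'$, $w+w'$ are primitive, represent the three classes, and have small non-zero wedge product with $u$. If $u$ is parallel to $e_0$, then $|u|<|e_0|$ because the slit is embedded. Complete $e_0$ to a basis $(e_0,f)$ and use $e_0$, $f+je_0$ and $f+(j+1)e_0$ with $j$ large.
\end{proof}

\begin{lemma}\label{lem:characters}
Let $C$ be a cylinder of $\Lsurf$.
\begin{enumerate}
\item The character $\chi_i$ equals $-1$ on the closed geodesics of $C$ if and only if $W_i\in C$.
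\item If $C$ is simple and of type $i$, then $\chi_{3-i}$ is trivial on $\pi_1(S)$. The function $F_{3-i}$ descends to the slit plane of $S$, where it is the sum of a non-zero linear form $\ell$ and a $\Lambda$-periodic function.
\end{enumerate}
\end{lemma}

\begin{proof}
The central geodesic of $C$ and the wall through $W_i$ are invariant under the involution. They are disjoint or transverse, and their intersection points other than $W_i$ come in pairs. This proves the first item.

By Lemma~\ref{lem:neighbours}, the group $H_1(S;\ZZ/2)=\Lambda/2\Lambda$ is generated by periods of cylinders contained in $S$, and these do not contain $W_{3-i}$. So $\pi_1(S)$ acts on $F_{3-i}$ by translations, through a homomorphism $\ell:\Lambda\to\RR$ that we extend linearly. If $\ell$ were zero, the surjection $\pi_1(\Lsurf)\to D_\infty$ given by the action on $F_{3-i}$ would kill $\pi_1(S)$. This is impossible: $S$ is a one-holed torus in a genus two surface, so killing $\pi_1(S)$ leaves the abelian group $\ZZ^2$.
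\end{proof}

Thus, on a lift of a cylinder of type $i$, one period translates $F_i$ and reflects $F_{3-i}$. In particular $F_{3-i}$ is bounded there. On a closing cylinder both coordinates are reflected, so its geodesics close up in $\Xsurf_\infty$ after two turns.

\subsection{Cylinders in every arc of directions}\label{sec:arcs}

Marked surfaces form a finite cover $\MMM$ of the area one locus of $\HHH(2)$, on which $\SL(2,\RR)$ acts. Put
\[
g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad h_s=\begin{pmatrix}1&-s\\0&1\end{pmatrix},
\]
so that $h_s$ makes the direction $(s,1)$ vertical and $g_th_sg_{-t}=h_{e^{2t}s}$.

We use the height function of Eskin--Masur and Athreya~\cite{EM,At}, in the form of \cite[Proposition~2.13]{EMM}. It is a function $V:\MMM\to[1,\infty)$ with relatively compact sublevel sets, such that $V(gM)/V(M)$ is bounded when $g$ is bounded. For every $\delta>0$ and all large $t$, the mean of $V(g_tRM)$ over the rotations $R$ is at most $\delta V(M)$ plus an absolute constant, for all $M$.

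Let $q=e^{2t}$ be an integer and $0\le j<q$. For the rotations $R$ in an arc of length at least $1/(2q)$, namely those making $(s,1)$ vertical for some $s\in[j/q,(j+1)/q]$, the matrices $g_th_{j/q}$ and $g_tR$ differ by a bounded left factor. Hence there is $V_0$ such that, for every $\delta>0$ and every large integer $q=e^{2t}$,
\begin{equation}\label{eq:height}
\frac1q\sum_{j=0}^{q-1}V(g_th_{j/q}M)\le\delta V(M)+V_0\qquad\text{for all }M\in\MMM .
\end{equation}
We set $Q=\{V\le4V_0\}$.

A \emph{link} is a pair of disjoint, non-parallel, simple cylinders, one of type $1$ and one of type $2$, in either order. It cuts the surface into three pieces: the two cylinders and a parallelogram.

\begin{proposition}\label{prop:links}
There is $\eta>0$ such that, for every marked surface $M$ and every non-empty open arc $J$,
\begin{enumerate}
\item $M$ has a link $(C,C')$ whose three pieces have area at least $3\eta$, with the direction of $C'$ in $J$;
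\item $M$ has a closing cylinder with direction in $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that every marked surface has a link. By Lemma~\ref{lem:neighbours}, for any simple cylinder at least two of the three pairs of Weierstrass points of $S$ lie in simple cylinders $C_w$. Therefore, if $C$ is closing, some simple $C_w$ contains no marked point. If $C$ contains no marked point, some simple $C_w$ contains exactly one. If $C$ has type $i$, some simple $C_w$ has type $3-i$, and this gives a link.

Links persist under small deformations. By compactness, every surface in $Q$ has a link with areas at least $3\eta$ and periods of bounded length, for a uniform $\eta>0$. The wedge product of the two periods is at least $3\eta$, so one of them has a vertical component bounded away from zero.

Now choose $s_0$ and $t_1$ such that $J$ contains the direction $(s,1)$ for all $s\in[s_0,s_0+e^{-2t_1}]$. Applying~\eqref{eq:height} to $g_{t_1}h_{s_0}M$ gives arbitrarily large $t$, and $s$ in that interval, with $g_th_sM\in Q$. Pull back to $M$ the link of this surface. Areas are unchanged, and one of the two cylinders has direction $(s+O(e^{-2t}),1)$. This proves the first item.

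For the second, take a simple cylinder $C$ of type $1$ or $2$ with direction in $J$. Say $W_2\in C$ and $W_1\in S$. Suppose that the two unmarked Weierstrass points of $S$ lie in a simple $C_w$ with direction in $J$. Then Lemma~\ref{lem:neighbours}, applied to $C_w$, gives the closing cylinder.

Otherwise $u$ is parallel to a primitive $e_0\in\Lambda$, and $W_1$ lies on the closed geodesic of the torus that contains the slit. Make $u$ horizontal. Fix a slit in the slit plane, and a lift $W$ of $W_1$ on the nearest line of slits below it. A ray from $W$ to an interior point of the slit crosses $C_{e_0}$ and then enters $C$. Develop the universal cover of $C$ above the slit. The lifts of $W_2$ lie on a horizontal line, with spacing $|u|$. The segments joining $W$ to them meet the line of the slit with a spacing smaller than $|u|$, so one of them passes through the interior of the slit. We obtain a segment from $W_1$ to $W_2$, whose direction is in $J$ if $W$ is far enough from the slit. The geodesic extending it is symmetric about both points. It is therefore closed, and lies in a closing cylinder.
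\end{proof}

\section{Divergent wind-tree cocycles}\label{sec:divergent}

\subsection{Chains of cylinders}\label{sec:chains}

A \emph{chain} is a sequence $(C_k)_{k\ge0}$ of cylinders of $\Lsurf$ in which every $(C_{k-1},C_k)$ is a link. We denote by $u_k$ the period of $C_k$, by $A_k$ its area, by $S_k$ the complementary slit torus and by $\Lambda_k$ its lattice. The parallelogram of the link $(C_{k-1},C_k)$ is $P_k$. Its area is $B_k=|u_{k-1}\wedge u_k|=1-A_{k-1}-A_k$. Up to boundaries,
\[
S_k=C_{k-1}\cup P_k=C_{k+1}\cup P_{k+1}.
\]

If $C_k$ has type $i$, we put $x_k=F_i$, so that $x_{k+2}=x_k$. Two numbers measure the cocycle at stage $k$.
\begin{itemize}
\item The \emph{drift} $d_k$ is the absolute value of the increment of $x_k$ along one period of $C_k$.
\item The \emph{oscillation} $\omega_k$ is the oscillation of $x_k$ on a lift of $P_k$ plus its oscillation on a lift of $C_{k-1}$. Lifts are taken in the universal cover.
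\end{itemize}
Both depend only on the link $(C_{k-1},C_k)$. If $d_k\neq0$ then $1\le d_k\le\omega_k$.

We now parametrize the choice of $C_{k+1}$. With $i$ the type of $C_k$, the vector $e=u_{k-1}$ is primitive in $\Lambda_k$ and $\chi_i(e)=-1$. Complete it to a basis $(e,f)$ such that $\chi_i(f)=1$ and
\[
u_k=\beta_k(\gamma_ke+f),\qquad \beta_k=\frac{B_k}{1-A_k}\in(0,1).
\]
This defines $\gamma_k$ modulo $2$. Let $m$ be odd and $n\ge1$ prime to $m$. Put $u_{k+1}=me+nf$ and $r=m-n\gamma_k$. Then
\begin{equation}\label{eq:step}
u_{k+1}=\frac n{\beta_k}u_k+r\,u_{k-1},\qquad B_{k+1}=|r|B_k,\qquad A_{k+1}=A_{k-1}+(1-|r|)B_k .
\end{equation}
If $r\neq0$ and the last quantity is positive, $u_{k+1}$ is the period of a simple cylinder $C_{k+1}\subset S_k$. Since $\chi_i(u_{k+1})=-1$, the pair $(C_k,C_{k+1})$ is a link. We call $(m,n)$ the \emph{step} and denote it by $(m_{k+1},n_{k+1})$.

\begin{definition}
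Let $0<\eps<1/2$ and $\gamma\in\RR$. A pair $(m,n)$ of coprime integers, with $m$ odd and $n\ge1$, is \emph{$\eps$-open for $\gamma$} if $r=m-n\gamma$ satisfies $1-\eps\le|r|\le1+\eps$ and if, with $\sigma$ the sign of $r$,
\begin{equation}\label{eq:open}
\sum_{j=1}^{H}(-1)^{\lfloor j\sigma m/n\rfloor}\ge-\eps n\qquad\text{for all }H\ge1 .
\end{equation}
\end{definition}

This notion is unchanged when $(\gamma,m)$ is replaced by $(\gamma+2,m+2n)$. The divergence criterion is the following.

\begin{theorem}\label{thm:criterion}
For every $\eta>0$ there are $0<\eps<\min(\eta,1/2)$, $0<\rho<1$, $K\ge1$ and $N\ge8$ with the following property. Consider a chain in some $\Lsurf(a,b)$ such that
\begin{enumerate}
\item[(i)] $A_k\ge\eta$ and $B_k\ge\eta$ for all $k$, and $1\le|u_0|\le|u_1|$;
\item[(ii)] for all $k\ge1$, the step $(m_{k+1},n_{k+1})$ is $\eps$-open for $\gamma_k$ and $n_{k+1}\ge N$;
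\item[(iii)] for $k=1$ and $k=2$, we have $d_k>0$ and $N\omega_k\le2n_{k+1}d_k$.
\end{enumerate}
Then the direction of $u_k$ has a limit $\theta$. For all large $k$, every segment of direction $\theta$ and length $t\in[K|u_k|,K|u_{k+1}|]$ has displacement at least $\rho^kt$.
\end{theorem}

We prove it in Section~\ref{sec:proof}. In the rest of Section~\ref{sec:divergent}, the positive constants denoted by $c$ and those implied by $O(\cdot)$ and $\asymp$ depend only on $\eta$.

We record some consequences of (i) and (ii). By~\eqref{eq:step} and induction,
\begin{equation}\label{eq:growth}
\tfrac12n_{k+1}|u_k|\le|u_{k+1}|=O(n_{k+1}|u_k|).
\end{equation}
Moreover $u_{k+1}+s'u_k$ is a positive multiple of $u_k+su_{k-1}$, where $s=r/(n_{k+1}/\beta_k+s')$. If $|s'|\le1$ then $|s|\le4/n_{k+1}$. Hence every $u_l$ with $l>k$ is a positive multiple of a vector $u_k+su_{k-1}$ with $|s|\le4/n_{k+1}$, and
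\begin{equation}\label{eq:angle}
\angle(u_k,u_l)=O\left(\frac1{n_{k+1}|u_k|^2}\right).
\end{equation}
So the limit $\theta$ exists, and it is also the direction of such a vector.

Finally, suppose that $n_k\ge N'\ge N$ for all large $k$. Then $|u_k|$ is at least a constant times $(N'/2)^k$, and Theorem~\ref{thm:criterion} gives
\begin{equation}\label{eq:exponent}
\theta\in\DDD_\kappa(a,b)\qquad\text{for all }\kappa<1-\frac{\log(1/\rho)}{\log(N'/2)} .
\end{equation}

\subsection{There are many open steps}

\begin{lemma}\label{lem:count}
Let $0<\eps<1/2$ and $N',\Sigma>0$. There is $N''$ with the following property. For every $\gamma\in\RR$ and each of the intervals $I=[1-\eps,1]$ and $I=[1,1+\eps]$, the sum of $1/n$ over the pairs $(m,n)$ that are $\eps$-open for $\gamma$ and satisfy $N'\le n\le N''$ and $|m-n\gamma|\in I$ is at least $\Sigma$.
\end{lemma}

\begin{proof}
By compactness of $\RR/2\ZZ$, it is enough to find $N''$ for $\gamma$ near a given $\gamma_0$. Put $\varphi(s)=(-1)^{\lfloor s\rfloor}$.

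\emph{Suppose that $\gamma_0$ is irrational.} By Vinogradov's theorem~\cite{Vi}, the sequence $n\gamma_0$ is equidistributed modulo $2$ as $n$ runs over the primes. So $\sum1/n$ diverges over the pairs $(m,n)$ with $n$ prime, $m$ odd and $m-n\gamma_0$ in the interior of $I$. For large $n$ these pairs are coprime, since $m/n\to\gamma_0$.

We check~\eqref{eq:open} for large $n$, with $\sigma=1$. Bound $\varphi$ from below by a continuous $2$-periodic function of mean greater than $-\eps/8$. Unique ergodicity of the rotation by $\gamma_0$ on $\RR/2\ZZ$ gives $H_0$ such that
\[
\sum_{j=1}^{H_0}\varphi(s+j\alpha)\ge-\eps H_0/4
\]
for all $s$ and all $\alpha$ near $\gamma_0$. The terms of~\eqref{eq:open} change sign under $j\mapsto j+n$, so we may assume $H\le2n$. The sum is then at least $-\eps n/2-H_0\ge-\eps n$. Choose finitely many of these pairs with $n\ge N'$ and $\sum1/n\ge\Sigma$. They remain suitable for $\gamma$ near $\gamma_0$.

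\emph{Suppose that $\gamma_0=p/q$ in lowest terms.} For $\sigma=\pm1$ and $l\ge1$, put
\[
n=2q^2l,\qquad m=2pql+\sigma .
\]
Then $m$ is odd and prime to $n$, and $m-n\gamma_0=\sigma$. Since $\sigma m/n=\sigma p/q+1/n$, the $j$-th term of~\eqref{eq:open} is $\varphi((j\sigma p+y)/q)$ with $y=\lfloor j/(2ql)\rfloor$. On the block $2qi\le j<2q(i+1)$, the integer $y=\lfloor i/l\rfloor$ is constant.

If $p$ is odd, $j\mapsto j+q$ changes the sign of this expression, and the block has sum $0$. If $p$ is even, then $q$ is odd and $j\sigma p+y$ runs twice through the residues modulo $2q$ that have the parity of $y$. The block then has sum $2(-1)^y$. In both cases the sum over any number of complete blocks starting at $j=0$ is non-negative. So the sum in~\eqref{eq:open} is at least $-2q-1$, which is enough for large $l$.

Choose a finite set of large values of $l$ with $\sum1/n\ge\Sigma$. For $\gamma$ near $\gamma_0$, the number $m-n\gamma$ has sign $\sigma$ and absolute value $1-\sigma n(\gamma-\gamma_0)$. One of the two choices of $\sigma$ puts all these absolute values in $I$.
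\end{proof}

\subsection{A Cantor set of divergent directions}\label{sec:cantor}

We prove the lower bounds of Theorem~\ref{thm:speed}, assuming Theorem~\ref{thm:criterion}. The lower bound of Theorem~\ref{thm:main} follows, since $\DDD_{1/2}(a,b)\subset\DDD(a,b)$. Take $\eta$ from Proposition~\ref{prop:links} and the corresponding constants from Theorem~\ref{thm:criterion}. None of them depends on $(a,b)$ or $J$.

\emph{Control of the areas.} Start from the link given by Proposition~\ref{prop:links}. We only use $\eps$-open steps, subject to the following rule. If $A_{k-1}$ is at most the area of the initial cylinder of the same type, take $|r|\in[1-\eps,1]$. Otherwise take $|r|\in[1,1+\eps]$. By~\eqref{eq:step}, every $A_k$ stays within $\eps$ of the initial area of its type. Hence $A_k\ge2\eta$ and $B_k\ge\eta$ at all stages, and all these steps do define links.

\emph{The first steps.} By Lemma~\ref{lem:count}, at each stage there are infinitely many allowed steps. As $n\to\infty$, the length of $u_{k+1}$ tends to infinity and its direction tends to that of $u_k$. By Lemma~\ref{lem:characters}, $d_{k+1}=|\ell(u_{k+1})|$ for a non-zero linear form $\ell$, so at most one step gives $d_{k+1}=0$. After a few steps and a shift of indices, we therefore obtain $C_0,\dots,C_3$ satisfying (i), (ii) and (iii) as far as they are defined. We can also arrange that $J$ contains the closed arc of radius $|u_3|^{-2}$ around the direction of $u_3$.

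\emph{The tree.} Fix $N'\ge N$ and $\Sigma$, to be chosen below, and let $N''$ be given by Lemma~\ref{lem:count}. The \emph{children} of a finite chain ending with $C_k$, $k\ge3$, are its extensions by one allowed step with $N'\le n\le N''$. Every infinite branch satisfies the hypotheses of Theorem~\ref{thm:criterion}.

Let $w=me+nf$ and $w'=m'e+n'f$ be the last periods of two children, with $n\le n'$. The number $|mn'-m'n|=|rn'-r'n|$ is at least $1$ and at least $n'/2-2n$. It is therefore at least $n'/(8n)$. Since $|w'|\asymp|w|n'/n$, the angle between $w$ and $w'$ is at least $c/|w|^2$.

To a chain with last period $u$ we attach the closed arc $I(u)$ of radius $c_1/|u|^2$ around the direction of $u$, where $c_1=c_1(\eta)\le1$ is small. By the angle estimate above and~\eqref{eq:growth}, the arcs of the children of $u_k$ are separated by gaps of length at least $c|I(u_k)|/N''^2$. By~\eqref{eq:angle} they lie in $I(u_k)$ if $N'$ is large. Their lengths satisfy $|I(w)|\asymp|I(u_k)|/n^2$. So for $\Sigma=\Sigma(\eta)$ large enough,
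\[
\sum_w\left(\frac{|I(w)|}{|I(u_k)|}\right)^{1/2}\ge2 .
\]
All the ratios are at least $c/N''^2$. Hence there is $s>1/2$, depending only on $\eta$ and $N''$, such that $\sum_w|I(w)|^s\ge|I(u_k)|^s$ at every vertex.

The arcs define a Cantor set $E\subset J$, made of the limit directions of the branches. Define a probability measure $\mu$ on $E$ by sharing the mass of each arc among its children in proportion to $|I(w)|^s$. Then $\mu(I)\le(|I|/|I(u_3)|)^s$ for every arc $I$ of the tree. Let $Y$ be an arc that meets $E$ in at least two points, and let $I$ be the smallest arc of the tree containing $Y\cap E$. Then $Y$ meets two children of $I$, so
\begin{equation}\label{eq:mass}
\mu(Y)\le\big(|I|/|I(u_3)|\big)^s\qquad\text{and}\qquad|Y|\ge c|I|/N''^2 .
\end{equation}
The mass distribution principle gives $\Hdim E\ge s$. By~\eqref{eq:exponent}, $E\subset\DDD_\kappa(a,b)$ if $N'$ is large in terms of $\eta$ and $\kappa$. This proves the first assertion of Theorem~\ref{thm:speed}, with $c_\kappa=s-1/2$.

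Now let $N'$ depend on the level $k$ and tend to infinity so slowly that $N''\le k$ for large $k$. Then $E\subset\DDD_*(a,b)$ by~\eqref{eq:exponent}, and~\eqref{eq:mass} holds with $s=1/2$. An arc $I$ of level $k$ has length $O(4^{-k})$. So for every $\delta>0$ and every sufficiently small $Y$ we have $|Y|\ge|I|^{1+\delta}$. Hence $\Hdim E\ge1/(2+2\delta)$ for all $\delta$, and $\Hdim(\DDD_*(a,b)\cap J)\ge1/2$.

\subsection{Proof of the divergence criterion}\label{sec:proof}

Fix a chain as in Theorem~\ref{thm:criterion}. We will take $\eps$ small and $K$ large in terms of $\eta$, and then $N$ large in terms of $\eta$ and $K$. Put $\nu_k=d_k/|u_k|$, the mean speed of $x_k$ along $C_k$. We write $\Delta x$ for the increment of $x$ along a lift of a segment. Given a lift of $C_k$, we \emph{normalize} $x_k$ on it by changing its sign, if necessary, so that it increases by $d_k$ along $u_k$.

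The first lemma describes $x_k$ in $C_k$ and in $S_k$. Its last item is where~\eqref{eq:open} is used.

\begin{lemma}\label{lem:pieces}
Assume $d_k>0$, and let $v=u_{k+1}+su_k$ with $|s|\le1$. Consider a segment of direction $v$ and length $t$.
\begin{enumerate}
\item[(a)] If it lies in $C_k$ and $x_k$ is normalized, then $\frac12\nu_kt-O(\omega_k)\le\Delta x_k\le\nu_kt+O(\omega_k)$.
\item[(b)] If it lies in $S_k$, then $|\Delta x_k|=O(\nu_kt+\omega_k)$.
\item[(c)] Suppose that it lies in $S_k$, that it starts or ends on $\partial C_k$, and that $t\le K'|u_{k+1}|$ with $K'\ge1$. If $x_k$ is normalized on the lift of $C_k$ adjacent to that endpoint, then
\[
\Delta x_k\ge-\eps n_{k+1}d_k-O(K'^2\omega_k).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $k$ from $x,d,\omega,\beta,\gamma$, and write $(m,n)$ for the step.

The width of $C_k$ is at most $1/|u_k|\le1$. So projecting orthogonally on a boundary line changes $x$ by at most $1\le\omega$. That line is made of lifts of a side of $P_k$. On each of them $x$ increases by $d$ and oscillates by at most $\omega$. The angle between $v$ and $u_k$ is small, and (a) follows.

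For (b) and (c), use coordinates $(\xi,\zeta)$ in the basis $(e,f)$ of the slit plane of $S_k$. The \emph{row} $j\le\zeta\le j+\beta$ is cut by the slits into translates $P_{i,j}=P_{0,0}+ie+jf$ of $P_k$, where $P_{0,0}$ is spanned by $e$ and $u_k$. The strips between the rows cover $C_{k-1}$.

On a lift of $C_{k-1}$, the period acts on $x$ by a reflection. Call its centre the \emph{level} of this lift. It is the mean of the values of $x$ at the two ends of any boundary saddle connection. On the lift, and on the adjacent lifts of $P_k$, the function $x$ is within $\omega$ of the level.

Consider a lift of $P_k$. Its two sides parallel to $u_k$ carry the same increment of $x$, equal to $\pm d$. This follows from Lemma~\ref{lem:characters} applied to $S_{k-1}$, which contains $P_k$: both increments equal $\ell(u_k)$. Taking means, we see that crossing the parallelogram changes the level by \emph{exactly} this increment. Moreover, along a given path, the increments for the lifts of $P_{i,j}$ and $P_{0,0}$ differ by the sign of the character on $ie+jf$, which is $(-1)^i$.

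The vector $v$ is proportional to $(\alpha,1)$, where $\alpha=(m+s\beta\gamma)/(n+s\beta)$. Hence
\[
\alpha-\gamma=\frac r{n+s\beta}=O(1/n),\qquad \alpha-\frac mn=O(1/n^2).
\]
The segment passes from one row to the next in length $|v|/(n+s\beta)\asymp|u_k|$. So it meets $O(1+t/|u_k|)$ rows, and (b) follows.

We turn to (c). Changing the signs of all the periods leaves $\gamma,m,n$ unchanged, reverses $v$ and changes the normalized $x$ into $-x$. So we may assume that the segment starts on $\partial C_k$. Changing the sign of $e$ alone changes $(\gamma,m)$ into $(-\gamma,-m)$. So we may assume $r>0$.

The segment then starts at a point $(\gamma\zeta_0,\zeta_0)$ of the slit $[0,u_k]$, with $0<\zeta_0<\beta$, and enters $P_{0,0}$. By the normalization, the increment of this parallelogram is $+d$. The segment meets the line $\zeta=j$ at $\xi_j=j\alpha-\zeta_0(\alpha-\gamma)$, where it enters $P_{\lfloor\xi_j\rfloor,j}$. Therefore
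\[
\Delta x=d\sum_{j=1}^H(-1)^{\lfloor\xi_j\rfloor}+O(\omega)\qquad\text{for some }H=O(K'n).
\]
In this range $\xi_j=jm/n+O(K'/n)$. So $\lfloor\xi_j\rfloor=\lfloor jm/n\rfloor$ unless $jm$ is within $O(K')$ of a multiple of $n$. As $m$ is prime to $n$, there are $O(K'^2)$ such values of $j\le H$. Now (c) follows from~\eqref{eq:open}.
\end{proof}

A segment of direction $v$ that crosses $C_k$ from one boundary to the other has holonomy $(A_k/B_{k+1})v$. Its length is therefore $\asymp|u_{k+1}|\asymp n_{k+1}|u_k|$, and by (a) it satisfies
\begin{equation}\label{eq:crossing}
\Delta x_k\ge c_2n_{k+1}d_k-O(\omega_k)
\end{equation}
for some $c_2=c_2(\eta)>0$. We fix $\eps\le c_2/8$. Call the index $k$ \emph{good} if $d_k>0$ and $N\omega_k\le2n_{k+1}d_k$. Hypothesis (iii) says that $1$ and $2$ are good.

\begin{lemma}\label{lem:induction}
If $N$ is large and $k$ is good, then
\begin{enumerate}
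\item[(a)] the oscillation of $x_k$ on a lift of $C_{k+1}$ is $O(n_{k+1}d_k)$;
\item[(b)] a segment of direction $\theta$ and length $t$ in $S_{k+1}$ satisfies $|\Delta x_k|\ge c\nu_kt-O(n_{k+1}d_k)$;
\item[(c)] $\nu_{k+2}\ge c\nu_k$ and $\omega_{k+2}\le2d_{k+2}$. In particular $k+2$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=x_k$, $d=d_k$ and $n=n_{k+1}$. By Lemma~\ref{lem:characters}, on the slit plane of $S_{k+1}$ the function $x-\ell$ is periodic for some linear form $\ell$. Choose the sign of $x$ so that $\ell(u_k)=d$. Then $x$ is normalized on all the strips covering $C_k$.

Consider the segments of holonomy $u_{k+1}/\beta_{k+1}$ that start on the bottom side, parallel to $u_k$, of a copy of $P_{k+1}$. They sweep out a fundamental domain for $\Lambda_{k+1}$. Each of them crosses $P_{k+1}\subset S_k$ and then crosses $C_k$. By Lemma~\ref{lem:pieces}(a,b), the oscillation of $x$ along each of them is $O(nd)$. By Lemma~\ref{lem:pieces}(c) with $K'=1$ and~\eqref{eq:crossing}, the total increment is at least $(c_2-\eps)nd-O(\omega_k)$.

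The two endpoints lie on lines covering the same boundary component of $C_k$. On the union of these lines $x-\ell$ has oscillation $O(\omega_k)$. As $\omega_k\le2nd/N$, we get $\ell(u_{k+1})\asymp nd$, with positive sign. It follows that $x-\ell$ has oscillation $O(nd)$ on the fundamental domain, hence on the whole slit plane.

In particular $x$ has oscillation $O(nd)$ on each boundary saddle connection of $C_{k+1}$. Two periods of $C_{k+1}$ act trivially on $x$, and the width of $C_{k+1}$ is at most $1$. This proves (a).

For $w=u_{k+2}+su_{k+1}$ with $|s|\le1$, formula~\eqref{eq:step} gives
\[
\ell(w)=\Big(\frac{n_{k+2}}{\beta_{k+1}}+s\Big)\ell(u_{k+1})+O(d)\asymp n_{k+2}\,nd\asymp\nu_k|w| .
\]
The direction $\theta$ is that of such a vector, which gives (b). Taking $s=0$ gives $d_{k+2}\asymp n_{k+2}nd$ and $\nu_{k+2}\asymp\nu_k$. Finally $P_{k+2}\subset S_{k+1}$ has sides $u_{k+1}$ and $u_{k+2}$. Together with (a) this yields
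\[
\omega_{k+2}\le\ell(u_{k+2})+\ell(u_{k+1})+O(nd)=d_{k+2}\big(1+O(1/n_{k+2})\big)\le2d_{k+2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemma~\ref{lem:induction} all indices $k\ge1$ are good, and $\omega_k\le2d_k$ for $k\ge3$. Fix $k\ge3$ and a segment of direction $\theta$ and length $t\in[K|u_k|,K|u_{k+1}|]$. Cut it at the points where it meets $\partial C_k$. We get an alternating sequence of \emph{cylinder pieces}, contained in $C_k$, and \emph{torus pieces}, contained in $S_k$.

A complete crossing of $C_{k+1}$ has length $\asymp n_{k+2}|u_{k+1}|$, which exceeds $t$ when $N$ is large compared with $K$. So a torus piece that lies between two cylinder pieces does not enter $C_{k+1}$. Consequently the part of the segment going from the first cylinder piece to the last one lies in $S_{k+1}$. By Lemma~\ref{lem:characters}, one choice of sign normalizes $x_k$ on all the cylinder pieces at once. We make this choice and distinguish two cases.

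\emph{The segment contains $j\ge1$ complete crossings of $C_k$.} There are then at most two other cylinder pieces. There are at most $j+1\le2j$ torus pieces, and each has an endpoint on $\partial C_k$. By~\eqref{eq:crossing} and Lemma~\ref{lem:pieces}(a,c),
\[
\Delta x_k\ge j\big(c_2-2\eps\big)n_{k+1}d_k-O(jK^2d_k)\ge\tfrac12c_2n_{k+1}d_k,
\]
provided $N$ is large compared with $K^2$. Since $t=O(Kn_{k+1}|u_k|)$, we obtain $\Delta x_k\ge c\nu_kt/K$.

\emph{The segment contains no complete crossing of $C_k$.} There is then at most one torus piece, of length $t'\ge0$, and there are at most two cylinder pieces. Lemma~\ref{lem:pieces}(a,b) gives
\[
\Delta x_k\ge\nu_k\Big(\tfrac12t-O(t')-O(|u_k|)\Big).
\]
Lemma~\ref{lem:induction}(a,b) at the index $k-1$, together with $n_kd_{k-1}\asymp\nu_{k-1}|u_k|$, gives
\[
|\Delta x_{k-1}|\ge\nu_{k-1}\big(ct'-O(|u_k|)\big).
\]
The constants in these two inequalities do not depend on $K$, and $|u_k|\le t/K$. Take $c_3=c_3(\eta)$ small and then $K$ large. If $t'\le c_3t$, the first inequality gives $\Delta x_k\ge\nu_kt/4$. If $t'>c_3t$, the second gives $|\Delta x_{k-1}|\ge c\nu_{k-1}t$.

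In all cases the displacement is at least $c\min(\nu_{k-1},\nu_k)\,t$, since $K$ depends only on $\eta$. We have $\nu_1,\nu_2>0$ and $\nu_{k+2}\ge c\nu_k$. So the displacement is at least $\rho^kt$ for all large $k$, with $\rho$ depending only on $\eta$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{Non-recurrent directions}

We prove that $\Hdim\NNN(a,b)\le1-c$. Say that a marked surface is \emph{$\delta$-trapping} if it has a closing cylinder whose area $A$ and period $(u_x,u_y)$ satisfy
\[
A\ge\delta,\qquad\delta\le|u_y|\le1/\delta,\qquad4|u_xu_y|\le A .
\]
The next lemma is a version of the criterion of~\cite{AH}.

\begin{lemma}\label{lem:trapping}
Let $\delta>0$. Suppose that, for a sequence $t_n\to\infty$, the surfaces $g_{t_n}h_s\Lsurf$ are $\delta$-trapping and stay in a compact set. Then the direction $(s,1)$ is recurrent.
\end{lemma}

\begin{proof}
In $g_{t_n}h_s\Lsurf$ the cylinder has horizontal width $A/|u_y|\ge4|u_x|$. So at least half of its points stay in it when they flow vertically for time $2|u_y|$. The cylinder closes up in $\Xsurf_\infty$ after two turns. Hence the lifts of these points come back at horizontal distance $2|u_x|\le1/\delta$ from their starting points.

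In $h_s\Lsurf$, this gives a set of area at least $\delta/2$ whose lifts come back within distance $e^{-t_n}/\delta$ after a time at least $2\delta e^{t_n}$. Thus the points whose lifts are recurrent form a set of area at least $\delta/2$, and this set is invariant under the flow. By Masur's criterion~\cite{Ma}, the vertical flow of a surface whose Teichm\"uller geodesic does not diverge is uniquely ergodic. So the set has full area.
\end{proof}

By Proposition~\ref{prop:links}, every marked surface has a closing cylinder of direction $(s,1)$ with $0<s<1$. This cylinder persists on nearby surfaces. By compactness of $\overline Q$, there is $\delta>0$ such that, for every $M\in Q$, the surface $h_sM$ is $\delta$-trapping for all $s$ in a subinterval of $[0,1]$ of length $\delta$.

Fix an integer $q=e^{2t}\ge2/\delta$ for which~\eqref{eq:height} holds with coefficient $1/4$ in front of $V(M)$. For each $M\in Q$, choose a digit $j\in\{0,\dots,q-1\}$ such that $[j/q,(j+1)/q]$ lies in that subinterval, and call it \emph{forbidden at $M$}. No digit is forbidden at surfaces outside $Q$.

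Write $s=s_0+\sum_{n\ge1}j_nq^{-n}$ in base $q$, with $s_0\in\ZZ$. Put $M_0=h_{s_0}\Lsurf$ and $M_n=g_th_{j_n/q}M_{n-1}$. Then $g_{nt}h_s\Lsurf=h_{s'}M_n$ with $s'\in[j_{n+1}/q,(j_{n+1}+1)/q]$. By Lemma~\ref{lem:trapping}, if $(s,1)$ is not recurrent then $j_{n+1}$ is forbidden at $M_n$ for only finitely many $n$.

Let $U=V+2qV_0$. We claim that, for every $M$,
\[
\frac1q\sum_{j\text{ not forbidden at }M}U(g_th_{j/q}M)\le\Big(1-\frac1{2q}\Big)U(M).
\]
If $M\in Q$, the left side is at most $V(M)/4+(2q-1)V_0$, which suffices. If $M\notin Q$, then $V(M)>4V_0$, and the left side is at most $V(M)/4+(2q+1)V_0\le\frac{q+1}{q+2}U(M)$. This also suffices, as $q\ge2$.

Since $U\ge1$, iteration shows that at most $(q-\frac12)^nU(M)$ words of length $n$ can be read from $M$ without using a forbidden digit. Hence $\NNN(a,b)$ is contained in a countable union of sets of dimension at most $\log(q-\frac12)/\log q$. This number is smaller than $1$ and does not depend on $(a,b)$. The proof of Theorem~\ref{thm:main} is complete.

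\subsection{Directions of escape exponent one}

It remains to show that $\Hdim\DDD_*(a,b)\le1/2$. Let $\Xsurf=\Xsurf_\infty/\ZZ^2$, a compact cover of $\Lsurf$ of degree four, rescaled to area one. Let $\Xsurf_t$ be its Teichm\"uller geodesic in direction $\theta$. The geodesic \emph{diverges on average} if the proportion of time it spends in any compact subset of the stratum tends to $0$. By~\cite{AAEKMU}, on any translation surface the directions with this property have dimension at most $1/2$. We show that no other direction belongs to $\DDD_*(a,b)$.

The forms $dF_1$ and $dF_2$ descend to $\Xsurf$. The deck group of $\Xsurf\to\Lsurf$ multiplies the class $[dF_i]$ by the non-trivial character $\chi_i$, and it preserves the holomorphic form. So $[dF_i]$ is symplectically orthogonal to the real and imaginary parts of that form. For such classes, G.~Forni~\cite{Fo} (see also~\cite[Lemma~6.2]{EMM}) proved that the Hodge norm $\|\cdot\|_t$ at $\Xsurf_t$ has logarithmic derivative at most $\Phi(\Xsurf_t)$, where $\Phi<1$ is a continuous function on the stratum.

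Suppose that $\Xsurf_t$ does not diverge on average. There are then a compact set $Q'$ and times $t_n\to\infty$ such that $\Xsurf_{t_n}\in Q'$ and the proportion of $[0,t_n]$ spent in $Q'$ is bounded below. Hence $\|[dF_i]\|_{t_n}=O(e^{(1-\delta)t_n})$ for some $\delta>0$.

Every surface in $Q'$ contains an embedded square with a horizontal side, of a uniform side length $\delta'>0$. Some vertical segment starts on the bottom side and returns to it after a length between $\delta'$ and $1/\delta'$. Closing it horizontally gives a loop of bounded length. On a compact subset of the stratum, the value of a cohomology class on such a loop is bounded by a constant times its Hodge norm.

Back on $\Xsurf$, we obtain segments of direction $\theta$ with length at least $\delta'e^{t_n}$ and displacement $O(e^{(1-\delta)t_n})$. So $\theta\notin\DDD_\kappa(a,b)$ for $\kappa>1-\delta$. This completes the proof of Theorem~\ref{thm:speed}.

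\section{An example}\label{sec:example}

The surface $\Lsurf(1/2,1/2)$ is made of three squares. Its horizontal and vertical simple cylinders form a link $(C_0,C_1)$ with three pieces of equal area, for which $\beta_1=1/2$ and $\gamma_1=0$. The steps with $|r|$ close to $1$ are the pairs $(\pm1,n)$. For them the sums in~\eqref{eq:open} are at least $-1$, so they are $\eps$-open as soon as $n\ge1/\eps$.

The affine maps fixing $u_1$ and sending $u_0$ to $2nu_1\pm u_0$ preserve the marked surface, so the same situation repeats at every stage. Formula~\eqref{eq:step} becomes $u_{k+1}=2n_{k+1}u_k\pm u_{k-1}$, and the limit directions are given by
\[
\cot\theta=\cfrac{\pm1}{2n_2+\cfrac{\pm1}{2n_3+\cfrac{\pm1}{\ddots}}}\ .
\]
When all signs are positive these are directions found in~\cite{De}, where no lower bound on the $n_k$ is needed. Theorem~\ref{thm:criterion} allows arbitrary signs, provided the $n_k$ are large and the first few are chosen as in Section~\ref{sec:cantor}. If moreover $n_k\to\infty$, every trajectory in direction $\theta$ is at distance $t^{1-o(1)}$ from its starting point at time $t$.

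\begin{thebibliography}{AAEKMU}

\bibitem[AAEKMU]{AAEKMU} H.~Al-Saqban, P.~Apisa, A.~Erchenko, O.~Khalil, S.~Mirzadeh, C.~Uyanik, \emph{Exceptional directions for the Teichm\"uller geodesic flow and Hausdorff dimension}, J. Eur. Math. Soc. 23 (2021); arXiv:1711.10542.

\bibitem[AM]{AM} P.~Apisa, H.~Masur, \emph{Divergent on average directions of Teichm\"uller geodesic flow}, J. Eur. Math. Soc. 24 (2022); arXiv:1803.00093.

\bibitem[At]{At} J.~Athreya, \emph{Quantitative recurrence and large deviations for Teichm\"uller geodesic flow}, Geom. Dedicata 119 (2006).

\bibitem[AH]{AH} A.~Avila, P.~Hubert, \emph{Recurrence for the wind-tree model}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020).

\bibitem[Be]{Be} A.~Beardon, \emph{The exponent of convergence of Poincar\'e series}, Proc. London Math. Soc. 18 (1968).

\bibitem[CM]{CM} Y.~Cheung, H.~Masur, \emph{Minimal non-ergodic directions on genus-2 translation surfaces}, Ergodic Theory Dynam. Systems 26 (2006).

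\bibitem[CHLP]{CHLP} S.~Crovisier, P.~Hubert, E.~Lanneau, A.~Pardo, \emph{Diffusion rate in non-generic directions in the wind-tree model}, arXiv:2308.15121.

\bibitem[De]{De} V.~Delecroix, \emph{Divergent trajectories in the periodic wind-tree model}, J. Mod. Dyn. 7 (2013); arXiv:1107.2418.

\bibitem[DHL]{DHL} V.~Delecroix, P.~Hubert, S.~Leli\`evre, \emph{Diffusion for the periodic wind-tree model}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem[DHV]{DHV} V.~Delecroix, P.~Hubert, F.~Valdez, \emph{Infinite translation surfaces in the wild}, arXiv:2403.05424.

\bibitem[EE]{EE} P.~Ehrenfest, T.~Ehrenfest, \emph{Begriffliche Grundlagen der statistischen Auffassung in der Mechanik}, Encyklop\"adie der mathematischen Wissenschaften (1912).

\bibitem[EM]{EM} A.~Eskin, H.~Masur, \emph{Asymptotic formulas on flat surfaces}, Ergodic Theory Dynam. Systems 21 (2001).

\bibitem[EMM]{EMM} A.~Eskin, M.~Mirzakhani, A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\SL(2,\RR)$ action on moduli space}, Ann. of Math. 182 (2015).

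\bibitem[Fo]{Fo} G.~Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. 155 (2002).

\bibitem[FU]{FU} K.~Fr\k{a}czek, C.~Ulcigrai, \emph{Non-ergodic $\ZZ$-periodic billiards and infinite translation surfaces}, Invent. Math. 197 (2014).

\bibitem[HW]{HW} J.~Hardy, J.~Weber, \emph{Diffusion in a periodic wind-tree model}, J. Math. Phys. 21 (1980).

\bibitem[HLT]{HLT} P.~Hubert, S.~Leli\`evre, S.~Troubetzkoy, \emph{The Ehrenfest wind-tree model: periodic directions, recurrence, diffusion}, J. Reine Angew. Math. 656 (2011).

\bibitem[Ma]{Ma} H.~Masur, \emph{Hausdorff dimension of the set of nonergodic foliations of a quadratic differential}, Duke Math. J. 66 (1992).

\bibitem[Mc05]{Mc05} C.~McMullen, \emph{Teichm\"uller curves in genus two: discriminant and spin}, Math. Ann. 333 (2005).

\bibitem[Mc07]{Mc07} C.~McMullen, \emph{Dynamics of $\SL_2(\RR)$ over moduli space in genus two}, Ann. of Math. 165 (2007).

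\bibitem[Vi]{Vi} I.~M.~Vinogradov, \emph{The method of trigonometrical sums in the theory of numbers}, Interscience (1954).

\end{thebibliography}

\end{document}
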